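# The covering gonality of very general hypersurfaces of general type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over ℂ. The *covering gonality* $\operatorname{cov.gon}(X)$ of a projective variety is the least gonality of an irreducible curve through a general point of $X$. Let $X\subset\mathbb P^{n+1}$ be a very general hypersurface of degree $d$, and put
$$h_n=\left\lfloor\frac{\sqrt{16n+1}-1}{2}\right\rfloor=\max\{h: h(h+1)\le 4n\}.$$

**Previous results.** Bastianelli, De Poi, Ein, Lazarsfeld and Ullery [BDELU] proved that $\operatorname{cov.gon}(X)\ge d-n$ for $d\ge n+2$. Bastianelli, Ciliberto, Flamini and Supino [BCFS1] proved that $\operatorname{cov.gon}(X)=d-h_n$ for $d\ge 2n+2$, except in the infinitely many dimensions $n=4\alpha^2+3\alpha$ and $n=4\alpha^2+5\alpha+1$, where their bounds differ by one. They conjectured the formula for all $n$ and all $d\ge 2n$. They also asked whether the curves of least gonality are plane curves when $n$ is large. See [CM, §2.1] for a recent survey.

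We prove this conjecture. We also extend the formula from $d\ge 2n$ to the whole range of general type, $d\ge n+3$, with at most finitely many exceptions.

**Theorem A.** *There is an absolute constant $d_0$ with the following property. Let $X\subset \mathbb P^{n+1}$ be a very general hypersurface of dimension $n\ge2$ and degree $d\ge n+3$. If $d\ge 2n+2-h_n$, or if $d\ge d_0$, then*
$$\operatorname{cov.gon}(X)=d-h_n .$$

For $d=n+3$ large, the lower bound $3$ of [BDELU] thus becomes the exact value, about $n-2\sqrt n$. The only cases of the conjecture outside Theorem A are plane curves and quartic surfaces, where it is classical.

Theorem A follows from a structure theorem.

**Theorem B.** *Let $X$ be very general, with $n\ge 2$ and $d\ge n+3$. Let $C$ be the normalization of an irreducible curve through a very general point of $X$, and let $\varphi\colon C\to\mathbb P^1$ have degree $c$.*

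1. *If $d\ge d_0$ and $c\le d$, then a general fibre of $\varphi$ is collinear in $\mathbb P^{n+1}$.*
2. *Suppose a general fibre is collinear and $h:=d-c>\sqrt{3n+1}$. Then the curve is a plane section of $X$, and $\varphi$ is the projection from a point of multiplicity $h$. Moreover $h\le h_n$.*

**Corollary C.** *Let $X$ be as in Theorem B, with $d\ge\min(2n,d_0)$.*

1. *If $n\ge28$, every curve of gonality $d-h_n$ through a very general point of $X$ is a plane section with a point of multiplicity $h_n$.*
2. *The connecting gonality of $X$, that is, the least gonality of an irreducible curve through two general points, is at least $d-\sqrt{3n+1}$.*

Part 1 answers [BCFS1, Question 5.1] for $n\ge 28$. Some restriction on $n$ is necessary [BCFS1, §5.1]. For large $n$, part 2 improves the bound $d-\lfloor(\sqrt{16n+25}-3)/2\rfloor$, proved in [BCFS2] for $d\ge 2n+2$.

The constant is effective but not optimized: $d_0=10^{120}$ works. We do not settle the finitely many pairs with $n+3\le d<\min(2n+2-h_n,d_0)$, nor the Calabi–Yau case $d=n+2$.

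**Method.** Following Clemens, Ein and Voisin [C, E, V], we use the fact that the curves deform with $X$. We multiply their first-order deformations by polynomials in $\varphi$, and compare the dimension of the resulting space with a bigraded Hilbert function. The auxiliary planes of §4 are analogous to the scrolls of Coskun and Riedl [CR]. Section 5 uses Castelnuovo's method and a lifting argument in the spirit of Laudal's trisecant lemma.

## 2. Conventions

Throughout, $n\ge2$ and $d\ge n+3$. Put
$$\mathbb P=\mathbb P^{n+1},\quad V=H^0(\mathcal O_{\mathbb P}(1)),\quad V_d=\operatorname{Sym}^dV,\quad P_t=H^0(\mathcal O_{\mathbb P^1}(t)),$$
and write $x_+=\max(x,0)$. Let $\mathcal X\subset V_d\times\mathbb P$ be the universal hypersurface.

A *pencil* on $X=\{F=0\}$ is a triple $(C,f,\varphi)$. Here $C$ is a smooth connected projective curve, $f\colon C\to X$ is birational onto its image, and $\varphi\colon C\to\mathbb P^1$ is finite. We write
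$$H=f^*\mathcal O(1),\quad A=\varphi^*\mathcal O(1),\quad e=\deg H,\quad c=\deg A,\quad g=g(C),$$
and $\Gamma=f(\varphi^{-1}(y))$ for general $y$.

Consider a family of forms $F_s$ and pencils on $\{F_s=0\}$, over a smooth irreducible base $T$. Call it *dominant* if its total space dominates $\mathcal X$.

By the Hilbert scheme of $\mathbb P^1\times\mathbb P$, all pencils occur in countably many families. Suppose a property holds for the general member of every dominant family. By Noetherian induction, the pencils for which it fails lie in countably many non-dominant families. Hence it holds for every pencil through a very general point of $\mathcal X$.

We therefore work with a general member of a dominant family, and we may shrink $T$ or make a dominant base change. Let $\Theta$ be the tangent space of $T$ at this member. The differential $\Theta\to V_d$, $\xi\mapsto\dot F_\xi$, is surjective. Let $\Theta_0$ be its kernel.

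**Lemma 2.1.** *(i) $K_C-(d-n-2)H$ is effective.*

*(ii) If $K_C-lH$ is effective and $l\ge1$, then $c\ge l+2$. If also $c\le 2l+1$, then $\Gamma$ is collinear.*

*Proof.* By dominance, the sections coming from $\Theta_0$ generically generate the normal sheaf of $C\to X$. A determinant of such sections gives (i).

For (ii), take $0\neq\omega\in H^0(K_C-lH)$. For every $Q\in V_l$, the trace of $Q\omega$ to $\mathbb P^1$ is zero. So a form of degree $l$ vanishing at all but one point of $\Gamma$ vanishes on $\Gamma$. By [BCD, Lemma 2.4], such a set has at least $l+2$ points, and is collinear if it has at most $2l+1$. ∎

In particular,
$$c\ge d-n\ge3,\qquad 2g-2\ge e\ge 4,\qquad \Gamma\text{ is collinear if }c\le 2(d-n)-3. \tag{2.1}$$

## 3. The upper bound

The following bound was proved in [BCFS1] for $d\ge 2n$.

**Proposition 3.1.** $\operatorname{cov.gon}(X)\le d-h_n$.

*Proof.* Put $h=h_n$ and fix $q\in\mathbb P$. We claim that for every $F$ there are a plane $\Pi\ni q$ and a point $p\in\Pi$ with $\operatorname{mult}_p(F|_\Pi)\ge h$. These pairs are the zeros of a section of a vector bundle on a projective variety. By properness, it suffices to find one $F$ with a transverse zero.

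Take affine coordinates $x,y,z_1,\dots,z_{n-1}$, with $q$ at infinity on the $y$-axis. Let $F$ be the homogenization in degree $d$ of
$$x^h+y^h+\sum z_iQ_i(x,y),\qquad \deg Q_i<h.$$
Move the plane $z=0$ to $z_i=\lambda_i+\mu_ix$, and move $p$ away from the origin. Transversality says that the $Q_i$ and $xQ_i$ span
$$W=\mathbb C[x,y]/\big((x,y)^h,x^{h-1},y^{h-1}\big).$$
Here $\dim W=\binom{h+1}2-2\le 2(n-1)$.

If $h=2$, take $Q_1=1$. Otherwise all Jordan blocks of $x$ on $W$ have size at least $2$. Take every second basis vector of each block as a $Q_i$, leaving aside the last three vectors $e_1,e_2,e_3$ of each odd block. Two such triples are spanned by $e_1,\ e_1',\ e_2+e_3'$ and their multiples by $x$. One unpaired triple needs two elements. In all we use $\lceil\dim W/2\rceil\le n-1$ elements, which proves the claim.

Now let $q\in X$ be general. No line of $X$ passes through $q$. So $\Pi\not\subset X$, and a component of $X\cap\Pi$ through $q$ is not a line. Projection from $p$ maps this component onto $\mathbb P^1$ with degree at most $d-h$. ∎

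## 4. Proof of Theorem B(2)

Assume that $\Gamma$ is collinear and $h=d-c>\sqrt{3n+1}$. No square is $2$ modulo $3$, so $h^2\ge3n+3$. By (2.1), $h\le n$, and hence $h\geq 4$. Put
$$u=\binom h2-n-1,\qquad w=n+1-h .$$
Since $2u-w=h^2-3n-3$, we have $2u\ge w\ge1$.

The lines $\ell_y$ spanned by the fibres give an exact sequence on $\mathbb P^1$,
$$0\to M\to V\otimes\mathcal O\xrightarrow{\lambda}E\to0,\qquad E=\mathcal O(\alpha)\oplus\mathcal O(\beta),\qquad M=\bigoplus_{i=1}^n\mathcal O(-a_i),$$
with $0\le\alpha\le\beta$ and $a_1\ge\dots\ge a_n\ge0$. Put
$$\gamma=\beta-\alpha,\qquad \delta=\alpha+\beta=\sum a_i\ge1.$$
We may assume that the splitting types are constant over $T$.

A general $\ell_y$ meets $X$ in a finite set, and these sets cover a dense subset of $X$ as the pencil varies. So the lines for fixed $F$ form a family of dimension at least $n$. Enlarge $T$ by the action of $\operatorname{Aut}\mathbb P^1$. Then $\Theta_0$ gives $n$ generically independent sections of $\mathcal Hom(M,E)$, the pullback of the tangent bundle of the Grassmannian.

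**Lemma 4.1.** *Let $Q$ be a quotient bundle of $V\otimes\mathcal O$ whose kernel $K$ has all summands of degree at least $-\tau$, where $\tau\geq 1$. Then $V_d\otimes P_{\tau-1}\to H^0((\operatorname{Sym}^dQ)(\tau-1))$ is surjective.*

*Proof.* The kernel of $V_d\otimes\mathcal O\to\operatorname{Sym}^dQ$ is a quotient of $K\otimes V_{d-1}$. So its twist by $\tau-1$ has no $H^1$. ∎

### Step 1. The residual intersection is supported at one point

Write $E_r=\operatorname{Sym}^rE$. The image of $C$ in the ruled surface $\mathbb P(E)$ is an irreducible divisor, with an equation $G\in H^0(E_c(k))$ for some integer $k$. Thus
$$\lambda(F)=GG',\qquad 0\ne G'\in H^0(E_h(-k)).$$
After shrinking $T$, we may fix $E$ and $k$ and let $\lambda,G,G'$ vary algebraically. For a basis $x_i$ of $V$, consider the $\mathcal O$-linear map
$$\Psi\colon (V^*\otimes E)\oplus E_c(k)\oplus E_h(-k)\to E_d,$$
$$(\dot\lambda,\dot G,\dot G')\mapsto \dot GG'+G\dot G'-\sum_i\dot\lambda(x_i)\,\lambda(\partial F/\partial x_i).$$

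Differentiating the factorization shows that the image of $H^0(\Psi)$ contains $\lambda(V_d)$. By Lemma 4.1, $\Psi(\delta-1)$ is therefore surjective on global sections.

The kernel of $\Psi$ contains a subsheaf $\mathcal End(E)\oplus\mathcal O\oplus\mathcal O^n$. The first summand acts by derivations, the second is generated by $(0,G,-G')$, and the third comes from $\Theta_0$. Hence $h^0((\ker\Psi)(\delta-1))\ge(n+5)\delta$.

For real $\kappa$, put
$$s_r(\kappa)=\sum_{i=0}^r(r\alpha+i\gamma+\kappa+\delta)_+,\qquad \Phi(\kappa)=s_d(0)-s_c(\kappa)-s_h(-\kappa).$$
For integral $\kappa$ we have $s_r(\kappa)=h^0(E_r(\kappa+\delta-1))$. Also $h^0(V^*\otimes E(\delta-1))=3(n+2)\delta$. Comparing dimensions gives
$$\Phi(k)\le(2n+1)\delta. \tag{4.1}$$
The function $\Phi$ is concave. We evaluate it at two points, using $\delta=2\alpha+\gamma$.

First let $k_+=h\alpha+(h-1)\gamma$. Then
$$s_d(0)-s_c(k_+)=hd\alpha+\Big(\tbinom{h-1}2+d\Big)\gamma+h\delta,\qquad s_h(-k_+)\le2\delta+\gamma+2(h-1)\alpha .$$
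Since $h\ge 4$ and $\binom h2\ge n+2$, we get
$$\Phi(k_+)\ge(hd-2)\alpha+\Big(\tbinom h2+d-2\Big)\gamma\ge(2n+2)\delta .$$

Next we find $k_-\le\min(k,0)$ with $\Phi(k_-)\ge(2n+2)\delta$. Let $\mathbf x,\mathbf z$ be the fibre coordinates corresponding to $\mathcal O(\alpha),\mathcal O(\beta)$. By irreducibility the coefficient of $\mathbf x^c$ in $G$ is nonzero, so $k\ge-c\alpha$.

* If $c\ge4$, take $k_-=-c\alpha$. Then $\Phi(k_-)=cd\alpha+ch\gamma-\delta$. This suffices, since $cd\ge4n+12$ and $ch\ge3(d-3)\ge2n+4$.
* If $c=3$, then $d=n+3$. The discriminant of $G$ has degree $4k+6\delta\ge2g+4$, while $2g-2\ge e=3\delta+k$. So $k>-\delta$. Take $k_-=-\delta$, for which $\Phi(k_-)=(2d-4)\delta=(2n+2)\delta$.

Concavity and (4.1) now give $k>k_+$. For $i<h$, the coefficient of $\mathbf x^{h-i}\mathbf z^i$ in $G'$ therefore has negative degree and vanishes. Let $p_y\in\ell_y$ be the point $\mathbf z=0$, given by the quotient $E\to\mathcal O(\alpha)$. For general $y$ we conclude that
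$$\ell_y\cdot X=\Gamma+h\,p_y,\qquad p_y\notin\Gamma. \tag{4.2}$$

### Step 2. An inequality for pointed lines

Let $\mathcal T$ be the pullback, under $y\mapsto(p_y,\ell_y)$, of the tangent bundle of the variety of pointed lines. It is globally generated, of rank $2n+1$ and degree $(n+1)\delta+2\alpha$. The bundle of $(h-1)$-jets along the line at the marked point pulls back to
$$\mathcal B=E_d/(\mathbf z^h)=\bigoplus_{i<h}\mathcal O(d\alpha+i\gamma),\qquad \deg\mathcal B=\tbinom h2\delta+h(c+1)\alpha .$$

The jet of $F$ vanishes along our curve, so its derivative is a bundle map $D\colon\mathcal T\to\mathcal B$. Each $\xi\in\Theta$ gives a section of $\mathcal T$, which $D$ maps to the jet of $-\dot F_\xi$. The tangent sheaf of $\mathbb P^1$ and $\Theta_0$ give a subsheaf $\mathcal O(2)\oplus\mathcal O^{n-1}\subset\ker D$.

Fix $\tau\ge1$. Let $U\subset H^0(\mathcal T(\tau-1))$ be spanned by the images of $\Theta\otimes P_{\tau-1}$ and $H^0(T_{\mathbb P^1}(\tau-1))$. Put
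$$\mu=\operatorname{codim}U,\qquad \nu=\dim\operatorname{coker}\big(V_d\otimes P_{\tau-1}\to H^0(\mathcal B(\tau-1))\big).$$
Then $D|_U$ has rank at least $\deg\mathcal B+h\tau-\nu$, and its kernel has dimension at least $n\tau+2$. Since $h(c+1)-2\ge hw$, we obtain
$$u\delta+hw\alpha+2\le w\tau+\nu-\mu . \tag{4.3}$$

For $\tau=a_1$, Lemma 4.1 gives $\nu=0$. Hence
$$u\delta+hw\alpha+2\le wa_1. \tag{4.4}$$
In particular $w>u\ge1$. Thus $h\le n-1$ and $\binom{h+1}2\le2n+1$. It follows that $h^2\ge3h+6$ and $4(d+3)\ge h^2+h+22>8h$. So
$$h\ge5,\qquad d+3\ge2h .$$
As $w\le2u$, inequality (4.4) also excludes $a_1=a_2$ and $a_1\le h\alpha$. From now on, put
$$\tau=\max(a_2,h\alpha),\qquad x=a_1-\tau>0,\qquad b=\delta-a_1 .$$

### Step 3. Proof that $\tau=0$

Suppose $\tau\ge1$. Since $a_1>a_2$, the subbundle $M'=\bigoplus_{i\ge2}\mathcal O(-a_i)$ belongs to the Harder–Narasimhan filtration of $M$. It therefore varies algebraically over $T$. The quotient $E'=(V\otimes\mathcal O)/M'$ has rank $3$ and degree $b$, and defines planes $\Pi_y\supset\ell_y$.

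Let $J=\ker(E'\to\mathcal O(\alpha))$. Since $J(\alpha)$ is a quotient of $\bigwedge^2E'$,
$$J(\alpha)=\mathcal O(b_1)\oplus\mathcal O(b_2),\qquad b_1,b_2\ge0,\qquad b_1+b_2=b+\alpha .$$
The $(h-1)$-jets along $\Pi_y$ at $p_y$ form the bundle
$$\mathcal B'=\operatorname{Sym}^dE'\big/\big(\operatorname{Sym}^hJ\cdot\operatorname{Sym}^{d-h}E'\big).$$
It has a filtration with quotients $(\operatorname{Sym}^iJ)((d-i)\alpha)$ for $0\le i<h$. Hence
$$\operatorname{rk}\mathcal B'=\tbinom{h+1}2,\qquad \deg\mathcal B'=\tbinom{h+1}3b+\tbinom{h+1}2(c+1)\alpha .$$
All summands of $\operatorname{Sym}^hJ\otimes\operatorname{Sym}^{d-h}E'$ have degree at least $-h\alpha\ge-\tau$. Together with Lemma 4.1, this shows that
$$V_d\otimes P_{\tau-1}\to H^0(\mathcal B'(\tau-1))\quad\text{is surjective.} \tag{4.5}$$

**Case 1: $F$ vanishes in $\mathcal B'$ throughout the family.** Differentiate as in Step 2, now on the variety of pointed planes. Its tangent bundle pulls back to a globally generated bundle of rank $3n-1$ and degree $(n+1)b+3\alpha$. By (4.5),
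$$\deg\mathcal B'+\tbinom{h+1}2\tau\le(n+1)b+3\alpha+(3n-1)\tau .$$
Since $\binom{h+1}2\le3n-1$ and $\tau\le b+h\alpha$, this gives
$$\Big(\tbinom{h+2}3-4n\Big)b+\Big(\tbinom{h+1}2(d+1)-h(3n-1)-3\Big)\alpha\le0 .$$
For $h\ge5$ we have $\binom{h+2}3\ge\frac43h^2>4n$ and $\binom{h+1}2\ge3h$. Both coefficients are therefore positive. So $b=\alpha=0$, contradicting $\tau\ge1$.

**Case 2: $F$ gives a nonzero section of $\mathcal K=\ker(\mathcal B'\to\mathcal B)$.** The sequence $0\to\mathcal O(-a_1)\to J\to\mathcal O(\beta)\to0$ shows that $\mathcal K$ has a filtration whose quotients are line bundles of degrees
$$ib_1+jb_2+(d-1-2i-2j)\alpha-a_1,\qquad i,j\ge0,\quad i+j\le h-2 .$$
One of these degrees is nonnegative, so $a_1\le(h-2)b+(d-1)\alpha$. Put $x'=(x-(d+3-2h)\alpha)_+$. Then $x'\le x$. Since $\tau\ge h\alpha$, we also have $x'\le(h-2)(b+\alpha)$.

By (4.5), $\nu\le h^1(\mathcal K(\tau-1))$. Using convexity in $(b_1,b_2)$ for the second inequality below, we find
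$$\begin{aligned}
\nu&\le\sum_{i+j\le h-2}(x'-ib_1-jb_2)_+\le\sum_{i=0}^{h-2}(h-1-i)\big(x'-i(b+\alpha)\big)_+\\
&\le x'\sum_{i=0}^{h-2}(h-1-i)\Big(1-\frac i{h-2}\Big)\le\frac{h(h-1)}3\,x .
\end{aligned}$$

Next we bound $\mu$. Let $\mathcal T'$ be the pullback of the tangent bundle of the variety of flags $(p,\ell,\Pi)$. It is globally generated, and
$$0\to\mathcal Hom(M',\mathcal O(-a_1))\to\mathcal T'\to\mathcal T\to0$$
is exact. Because $M'$ varies algebraically, all sections in $U$ lift to $\mathcal T'(\tau-1)$. Therefore
$$\mu\ge h^1\big(\mathcal Hom(M',\mathcal O(\tau-1-a_1))\big)=\sum_{i\ge2}(x-a_i)_+\ge(n-2)x-(b-a_2).$$

Finally, $w\tau\le u\tau+ua_2+hw\alpha$ and $\delta=x+\tau+b$. Substituting these estimates in (4.3) gives
$$\Big(\frac{h(h-1)}6-3\Big)x+(u-1)(b-a_2)+2\le0 .$$
This is impossible, since $h\ge5$. Thus $\tau=0$.

### Step 4. Conclusion

We now have $\alpha=a_2=0$. So $p_y=p$ is constant, and the lines $\ell_y$ lie in a fixed plane $\Pi$. By (4.2), $X\cap\Pi$ has multiplicity $h$ at $p$, and $\varphi$ is the projection from $p$. Any component of $X\cap \Pi$ other than $f(C)$ is a line through $p$.

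For general $F$, the pointed planes with multiplicity at least $h$ form a family of dimension at most
$$3n-1-\tbinom{h+1}2. \tag{4.6}$$
Our curves cover $X$, so this number is at least $n-1$. That is, $h\le h_n$.

The flags $(p,\ell,\Pi)$ that also satisfy $\ell\subset X$ form a family of dimension at most $3n-\binom{h+1}2-(d+1-h)<n-1$. So no line occurs, and $f(C)=X\cap\Pi$. ∎

## 5. Proof of Theorem B(1)

On any variety mapping to $\mathbb P^1\times\mathbb P^r$, let $A$ and $H$ be the pullbacks of the two hyperplane classes. For $Z\subset\mathbb P^1\times\mathbb P^r$, let $\operatorname{HF}_Z(t,j)$ be the dimension of the space of restrictions to $Z$ of forms of bidegree $(t,j)$. We use the same notation for $C$, via $(\varphi,f)$. If $Z$ is integral and $Z'$ is a hyperplane section, then
$$\operatorname{HF}_Z(t,j)-\operatorname{HF}_Z(t,j-1)\ge \operatorname{HF}_{Z'}(t,j). \tag{5.1}$$
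Let $\Gamma$ span a $\mathbb P^{\rho-1}$, so that $2\le\rho\le c$.

### Preliminary results

**Lemma 5.1.** *Assume $c\le d$ or $t=0$. If a reduced hyperplane section of $C$ imposes independent conditions on forms of bidegree $(t,j)$, then*
$$\frac jd+\frac{\rho t}e\ge\frac1{12}.$$

*Proof.* By (5.1), $\operatorname{HF}_C(t,l)\ge(l-j)e$ for all $l\geq 0$. Taking $l\gg0$ gives $g-1\le je+tc$.

Let $N$ be the normal sheaf of $C\to\mathbb P$ modulo torsion. It has rank $n$ and degree at most $(n+2)e+2g-2$, and it contains $H^{\oplus n}$. By Lemma 2.1, $H$ is special. Clifford's theorem gives $h^0(H)\le e/2+1\le3e/4$. Hence
$$h^0(N)\le\tfrac34ne+2e+2g-2\le\tfrac34de+2je+2tc .$$

Let $\mathcal G\subset\varphi_*N$ be generated by the sections coming from $\Theta$. The values of these sections on $\Gamma$ are determined by the first-order motion of $\Gamma$. The $c$-tuples that lie in some $\mathbb P^{\rho-1}$ form a variety of dimension at most $\rho(n+2-\rho)+c(\rho-1)$. So $t\operatorname{rk}\mathcal G\le2d\rho t$.

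The map $dF\colon N\to H^{d}$ sends the section attached to $\xi$ to $-\dot F_\xi|_C$. Multiplying by $P_t$, we obtain
$$(d-j)e\le\operatorname{HF}_C(t,d)\le h^0(\mathcal G(t))\le h^0(N)+t\operatorname{rk}\mathcal G\le\tfrac34de+2je+3d\rho t .$$
This is the assertion. ∎

**Corollary 5.2.** *Let $d\ge120$. An irreducible curve in $X$ through a very general point of $\mathcal X$, spanning a $\mathbb P^{r-1}$, has degree at least $dr/40$.*

*Proof.* Choose any pencil on the curve. We have $r\ge3$. A general hyperplane section consists of $e$ points in linearly general position in $\mathbb P^{r-2}$. It imposes independent conditions in degree $\lceil(e-1)/(r-2)\rceil$ [ACGH, Ch. III]. Lemma 5.1 with $t=0$ gives $e\ge(r-2)(d/12-1)\ge dr/40$. ∎

The next lemma is a standard consequence of Nadel vanishing.

**Lemma 5.3.** *Let $W$ be a product of projective spaces, with $\dim W=r$, and let $L$ be a line bundle. Isolated points of the common zero locus of a subspace of $H^0(L)$ impose independent conditions on $H^0(rL)$.*

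*Proof.* Let $\mathfrak b$ be the base ideal. The multiplier ideal $\mathcal J(\mathfrak b^r)$ is trivial outside the base locus. It is nontrivial at each isolated base point, since $\mathfrak b^r$ has order at least $r$ there. As $-K_W$ is ample, Nadel vanishing [L, §9.4] gives $H^1(rL\otimes\mathcal J(\mathfrak b^r))=0$. ∎

**Lemma 5.4.** *Let $S$ be a smooth projective surface. Let $\psi\colon S\to\mathbb P^1\times\mathbb P^r$, with $r\ge3$, be birational onto its image and dominate $\mathbb P^1$. Put $N_\psi=(\operatorname{coker}d\psi)^{\vee\vee}$. For $v\in\mathbb C^{r+1}$, let $\partial_v\colon H\to N_\psi$ be given by the Euler sequence. Then $r-2$ general vectors $v$ give an exact sequence*
$$0\to H^{\oplus(r-2)}\to N_\psi\to\mathcal O_S(K_S+3H+2A),$$
*whose first map is injective on fibres outside a finite set.*

*Proof.* The sheaf $N_\psi$ is locally free of rank $r-1$. Outside a finite set, the $\partial_v$ span a subspace of codimension at most one in each fibre. They span the whole fibre if, in addition, $S\to\mathbb P^1$ is smooth at the point.

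On this last open set, $r-2$ general sections are dependent only in codimension two. They are also independent at the generic points of the finitely many curves in its complement. So, off a finite set, the quotient is the line bundle $\det N_\psi-(r-2)H$. Finally, $\det N_\psi$ equals $K_S+(r+1)H+2A$ minus an effective divisor. The resulting left exact sequence extends across the finite set. ∎

Now assume that $c\le d$ and that $\Gamma$ is not collinear. We derive a contradiction for large $d$. "Large" always means larger than an absolute constant.

### Step 1. A general projection of $C$ lies on a surface of small degree

Put $R=10^4$ and $\varepsilon=10^{-14}$. For $0\le i\le3$, put
$$t_i=R^i\lfloor\varepsilon e/\rho\rfloor,\qquad j_i=R^i\lfloor\varepsilon d\rfloor .$$
By Corollary 5.2, $e/\rho\ge d/40$. So for large $d$,
$$t_i\ge\frac{\varepsilon e}{2\rho},\qquad j_i\ge\frac{\varepsilon d}2,\qquad t_ic\le j_ie .$$

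Let $\pi\colon\mathbb P\dashrightarrow\mathbb P^3$ be given by a general element of $V^4$. Let $C_\pi\subset\mathbb P^1\times\mathbb P^3$ be the image of $C$. Let $B_i$ be the common zero locus of the forms of bidegree $(t_i,j_i)$ vanishing on $C_\pi$. Then $B_0\supset\dots\supset B_3$. Let $q_i$ be the largest dimension of a component of $B_i$ containing $C_\pi$.

Suppose $q_i=1$. By Lemma 5.3 on $\mathbb P^1\times\mathbb P^2$, a general hyperplane section of $C_\pi$ imposes independent conditions in bidegree $(3t_i,3j_i)$. This contradicts Lemma 5.1, because $6R^3\varepsilon<1/12$.

Hence every $q_i$ lies in $\{2,3,4\}$, and $q_i=q_{i+1}=:q$ for some $i\le2$. So there is a component $Y\supset C_\pi$ of $B_i$, of dimension $q$, contained in $B_{i+1}$. Put
$$(t,j)=(t_i,j_i),\qquad L=tA+jH,\qquad m=A\cdot H^{q-1}\cdot Y\ge1 .$$
Note that $j\le10^{-6}d$.

Cut $Y$ by $q$ general members of $|(R/4)L|$. The resulting $(R/4)^qL^q\cdot Y$ points are isolated base points of a subsystem of $|(R/4)L|$. By Lemma 5.3 and the inclusion $Y\subset B_{i+1}$,
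$$(R/4)^q\,L^q\cdot Y\le\operatorname{HF}_Y(Rt,Rj)=\operatorname{HF}_{C_\pi}(Rt,Rj)\le R(je+tc)+1\le3Rje .$$
Therefore
$$L^q\cdot Y\le je/200 . \tag{5.2}$$

Suppose $q\ge3$. Since $L^q\cdot Y\ge j^{q-1}tm$, we get
$$j^{q-3}m\le\frac e{jt}\le\frac{4\rho}{\varepsilon^2d}\le\frac4{\varepsilon^2}. \tag{5.3}$$
For large $d$, this excludes $q=4$.

If $q=3$, then $\pi(\Gamma)$ lies on a surface of degree $m$. A general $\pi$ sends $\rho$ linearly independent points of $\Gamma$ to $\rho$ general points of $\mathbb P^3$. Hence $\rho<\binom{m+3}3$, which is bounded by an absolute constant by (5.3). For large $d$, (5.3) then gives $m<1$, a contradiction.

So $Y$ is a surface. Put $\Delta=H^2\cdot Y$. By (5.2),
$$\Lambda:=j\Delta+tm\le e/200,\qquad m\le2\rho/\varepsilon . \tag{5.4}$$
Also $\Delta>0$, since otherwise $Y=\mathbb P^1\times\pi f(C)$ and $m=e$.

### Step 2. Hyperplane sections of $Y$

By Bertini's theorem, a general plane of $\mathbb P^3$ cuts an integral curve $Z$ on $Y$. It cuts a set $\Xi\subset Z$ of $e$ distinct points on $C_\pi$.

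A second general plane cuts $\Delta$ points on $Z$. By Lemma 5.3 on $\mathbb P^1\times\mathbb P^1$, these impose independent conditions in bidegree $(2t,2j)$. By (5.1),
$$\operatorname{HF}_Z(2t,l)\ge\Delta(l+1-2j)\qquad(l\ge0). \tag{5.5}$$

For $l\gg0$, Riemann–Roch gives $p_a(Z)\le2\Lambda<e$. So $Z$ cannot be singular at every point of $\Xi$. Hence $Y$ is smooth at a general point of $C_\pi$.

Let $S\to Y$ be a resolution that is an isomorphism over the smooth locus. Then $C$ maps birationally onto a curve of $S$. Adjunction for the general member of the system of plane sections gives
$$K_S\cdot H\le4\Lambda-\Delta . \tag{5.6}$$

If $2tm+l\Delta<e$, then a form of bidegree $(2t,l)$ vanishing on $\Xi$ vanishes on $Z$. Apply (5.5) for these $l$, and use monotonicity in $l$ beyond the largest one. We obtain
$$\operatorname{HF}_\Xi(2t,l)\ge\min(l\Delta,e)-2\Lambda\qquad(l\ge0). \tag{5.7}$$

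The loci $B_i$ vary algebraically over a dense open subset of $T\times V^4$. Replace $T$ by a suitable étale cover of such a subset. We may then assume that the surfaces $S$ form a smooth projective family, compatibly with the maps $C\to S$ and $\psi\colon S\to\mathbb P^1\times\mathbb P^3$.

### Step 3. The surface lifts to $\mathbb P$

Fix a general $v\in\mathbb C^4$, and let $\lambda\in V$. Keeping the pencil fixed, move $\pi$ in the direction $\lambda v\in V^4$. The induced motion of $\psi$ gives a section $\zeta\in H^0(N_\psi)$. The moving surface contains the moving curve $C_\pi$, so $\zeta=\lambda\partial_v$ along $C$.

By Lemma 5.4 with $r=3$, $\zeta$ maps to a section of $K_S+3H+2A$ vanishing on $C$. But $H$ is nef, and by (5.6),
$$(K_S+3H+2A)\cdot H\le6\Lambda<e .$$
So that section is zero. Hence $\zeta=\tilde\lambda\partial_v$ for some $\tilde\lambda\in H^0(S,H)$ with $\tilde\lambda|_C=f^*\lambda$.

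The extension $\tilde\lambda$ is unique, because $H^2=\Delta<e$. It therefore depends linearly on $\lambda$. The four forms defining $\pi$ extend to the coordinates of $S\to\mathbb P^3$, so the extensions have no common zero. We obtain a morphism
$$\sigma\colon S\to\mathbb P,\qquad \sigma^*\mathcal O(1)=H,\qquad \sigma|_C=f,$$
which lifts $S\to\mathbb P^3$. By uniqueness, $\sigma$ varies algebraically after shrinking $T$.

### Step 4. Bounds for the Hilbert function and the genus

We claim that $\sigma(S)\not\subset X$ for a very general member. Suppose otherwise. By Stein factorization, every component of a very general fibre of $S\to\mathbb P^1$ meets $C$. The images of these components therefore pass through very general points of $\mathcal X$. Their degrees add up to $m$, and their union contains $\Gamma$. Corollary 5.2 gives $m\ge d\rho/40$. For large $d$ this contradicts (5.4), proving the claim.

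Thus $\sigma^*F$ is a nonzero section of $dH$ vanishing on $C$, and so
$$e\le d\Delta .$$
Summing (5.7) by means of (5.1) gives
$$\operatorname{HF}_C(2t,l)\ge\frac{l^2e}{2d}-2d\Lambda\qquad(0\le l\le d). \tag{5.8}$$

Take $l=\lceil d/2\rceil$. Since $c\le2l$ and $\Gamma$ is not collinear, Lemma 2.1 shows that $lH$ is nonspecial. So is $lH+2tA$. Riemann–Roch and (5.8) give
$$g-1\le le+2tc-\operatorname{HF}_C(2t,l)\le\tfrac38de+\tfrac12e+2tc+2d\Lambda . \tag{5.9}$$

### Step 5. Counting deformations

Let $N_S$ be the bundle of Lemma 5.4 for the lifted map $S\to\mathbb P^1\times\mathbb P$. Let $N_C$ be the normal sheaf of $C\to\mathbb P^1\times\mathbb P$ modulo torsion. Let $\mathcal L\subset N_C$ be the line subbundle generically given by the directions tangent to $S$.

Each $\xi\in\Theta\otimes P_{2t}$ gives a section of $N_S(2tA)$ and a section of $N_C(2tA)$. They are compatible at a general point of $C$. So if the first is zero, the second lies in $\mathcal L(2tA)$. As in Lemma 5.1, $dF$ maps the space of these sections of $N_C(2tA)$ onto the restriction of $V_d\otimes P_{2t}$ to $C$. Hence
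$$\operatorname{HF}_C(2t,d)\le h^0(N_S(2tA))+h^0(\mathcal L(2tA)). \tag{5.10}$$

*The first term.* Put $Q=K_S+3H+(2t+2)A$. By Lemma 5.4,
$$h^0(N_S(2tA))\le(n-1)\,h^0(S,H+2tA)+h^0(S,Q).$$
The bundle $H+2tA$ is globally generated and big. A nondegenerate surface in $\mathbb P^r$ has degree at least $r-1$, so
$$h^0(S,H+2tA)\le\Delta+4tm+2\le4\Lambda .$$
By (5.6), $Q\cdot H\le8\Lambda$. Restrict $Q,\ Q-H,\ Q-2H,\dots$ to a smooth irreducible member of $|H|$. Using $\Delta\ge e/d$ and (5.4), we get
$$h^0(S,Q)\le(8\Lambda/\Delta+1)(8\Lambda+1)\le81\Lambda^2/\Delta\le d\Lambda .$$
So the first term is at most $5d\Lambda$.

*The second term.* The tangent planes of $S$ along $C$ define a rank two subbundle of $\varphi^*T_{\mathbb P^1}\oplus f^*T_{\mathbb P}$. Its image in $\varphi^*T_{\mathbb P^1}$ is nonzero, of degree at most $2c$. The kernel is a line bundle inside $f^*T_{\mathbb P}$. It has degree at most $2e$, because $\Omega_{\mathbb P}(2)$ is globally generated.

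Dividing by the saturation of $T_C$ gives $\deg\mathcal L\le2g-2+2e+2c$. So the second term is at most $g-1+2e+(2t+2)c$.

Now combine (5.8) for $l=d$ with (5.9) and (5.10), using $tc\le je$:
$$\tfrac12de-2d\Lambda\le\tfrac38de+7d\Lambda+9je .$$
Since $\Lambda\le e/200$ and $j\le10^{-6}d$, this gives
$$\frac18\le\frac9{200}+\frac 9{10^{6}},$$
which is false. This proves Theorem B(1). ∎

## 6. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Proposition 3.1 gives the upper bound. Suppose a curve through a very general point has gonality $c=d-h$ with $h>h_n$. Then $h(h+1)\ge4n+2$. Also $h\le n$ by (2.1), so $h^2\ge3n+2$.

A general fibre of a gonal map is collinear. If $d\ge d_0$, this is Theorem B(1). If $d\ge2n+2-h_n$, it follows from (2.1), because
$$c\le d-h_n-1\le2(d-n)-3.$$
Theorem B(2) now gives $h\le h_n$, a contradiction. ∎

*Proof of Corollary C.* Consider a pencil through a very general point with $h=d-c>\sqrt{3n+1}$. Then $h\ge3$. Its general fibre is collinear, by (2.1) if $d\ge2n$ and by Theorem B(1) if $d\ge d_0$. So Theorem B(2) applies to it.

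For part 1, $n\ge28$ gives $h_n\ge10$. Maximality of $h_n$ gives $4n\le h_n^2+3h_n$. Hence $3n+1<h_n^2$, as required.

For part 2, the curves in question lie in families of dimension at most $3n-1-\binom{h+1}2<2n-2$, by (4.6). Such families cannot connect two general points of $X$. ∎

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[BCD] F. Bastianelli, R. Cortini, P. De Poi, *The gonality theorem of Noether for hypersurfaces*, J. Algebraic Geom. 23 (2014), 313–339.

[BCFS1] F. Bastianelli, C. Ciliberto, F. Flamini, P. Supino, *Gonality of curves on general hypersurfaces*, arXiv:1707.07252.

[BCFS2] F. Bastianelli, C. Ciliberto, F. Flamini, P. Supino, *Cones of lines having high contact with general hypersurfaces and applications*, arXiv:2010.00469.

[BDELU] F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld, B. Ullery, *Measures of irrationality for hypersurfaces of large degree*, Compos. Math. 153 (2017), 2368–2393.

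[C] H. Clemens, *Curves on generic hypersurfaces*, Ann. Sci. École Norm. Sup. 19 (1986), 629–636.

[CM] N. Chen, O. Martin, *A primer on measures of irrationality*, La Matematica 5 (2026); arXiv:2509.03783.

[CR] I. Coskun, E. Riedl, *Algebraic hyperbolicity of the very general quintic surface in $\mathbb P^3$*, Adv. Math. 350 (2019).

[E] L. Ein, *Subvarieties of generic complete intersections*, Invent. Math. 94 (1988), 163–169.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[V] C. Voisin, *On a conjecture of Clemens on rational curves on hypersurfaces*, J. Differential Geom. 44 (1996), 200–213; correction, 49 (1998), 601–611.
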